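\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Orb}{{\mathcal O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\epsilon}{\varepsilon}

\title{Action, linking and volume in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a real-analytic hypersurface in $\C^3$ which is invariant under rotation of the last coordinate and is convex, or more generally has star-shaped slices. We prove a five-dimensional version of Hutchings' inequality between mean action and the Calabi invariant: the contact volume is bounded on both sides in terms of the actions of the closed Reeb orbits and their linking numbers with the fixed three-sphere. We also show that if there are only finitely many simple closed orbits, then the volume is the product of their periods. No nondegeneracy is assumed. The main tool is a restriction on which degenerate orbits can carry the spectral invariants of embedded contact homology.
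\end{abstract}

\section{Introduction}

In three dimensions, the periodic orbits of a Reeb flow contain information about its volume. This comes from the Weyl law for embedded contact homology (ECH) of Cristofaro-Gardiner, Hutchings and Ramos \cite{vc}. Hutchings \cite{mean} turned the Weyl law into an inequality between the Calabi invariant of an area-preserving disk map and the mean actions of its periodic orbits. His theorem was extended to annuli by Weiler \cite{weiler} and to general boundary behavior by Pirnapasov \cite{pir}. Versions for Reeb flows on three-manifolds, comparing action with linking, were obtained by Bechara Senior, Hryniewicz and Salom\~ao \cite{bhs} and by Hutchings \cite{freq}. The set of all mean actions is studied in \cite{acps}. The Weyl law also implies that if a contact form on $S^3$ has just two simple Reeb orbits, then its volume is the product of their periods \cite{two}.

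One would like to know whether anything of this kind holds in higher dimensions. Strong closing lemmas are known there for ellipsoids and related examples \cite{cdpt,cs}, and there has been much progress on the number of closed orbits \cite{cgg}, but these results do not involve the volume. Moreover one does not expect spectral invariants with the growth that drives the three-dimensional arguments, see \cite[\S1.6]{notes}. In this paper we recover the volume inequality and the product formula for a class of five-dimensional Reeb flows with a circle symmetry. These flows need not be integrable: they include flows having any given real-analytic strictly convex hypersurface of $\R^4$ as a subsystem.

\subsection{Statement of the main results}

Write points of $\C^3=\C^2\times\C$ as $(z,w)$, and let $\mu=\pi|w|^2$. Let $X\subset\C^3$ be a compact domain, with the origin in its interior, whose boundary $Y$ is transverse to the radial vector field. The Liouville form $\lambda=\frac12\sum_j(x_jdy_j-y_jdx_j)$ restricts to a contact form on $Y$. Let $M=\max_Y\mu$. We call $Y$ {\em rotational\/} if:
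\begin{itemize}
\item $Y$ is invariant under $(z,w)\mapsto(z,e^{i\theta}w)$.
\item For $0\le m<M$, the slice $Y_m=\{z\in\C^2\mid(z,\sqrt{m/\pi})\in Y\}$ is cut out transversely, and is a sphere transverse to the rays from some point inside it.
\end{itemize}
The second condition follows from the first when $X$ is convex.

The three-sphere $B=Y\cap\{w=0\}$ is invariant under the Reeb flow. Write
\[
\vol(Y)=\int_Y\lambda\wedge(d\lambda)^2,\qquad \vol(B)=\int_B\lambda\wedge d\lambda.
\]
Let $\mathcal P(Y)$ denote the set of simple closed Reeb orbits, and $\A(\gamma)$ the period of an orbit $\gamma$. If $\gamma$ is disjoint from $B$, let $\ell(\gamma)$ be its linking number with $B$, that is, the winding number of $w$ along $\gamma$. If $\gamma\subset B$, then the linearized flow rotates the $w$-plane, and we let $2\pi\ell(\gamma)$ be the total angle of rotation along $\gamma$.

\begin{theorem}
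\label{thm:main}
If $Y$ is rotational and real-analytic, then
\begin{equation}
\label{eqn:main}
\inf_{\gamma\in\mathcal P(Y)}\frac{\ell(\gamma)}{\A(\gamma)}\;\le\;\frac{\vol(B)}{\vol(Y)}\;\le\;\sup_{\gamma\in\mathcal P(Y)}\frac{\ell(\gamma)}{\A(\gamma)}.
\end{equation}
\end{theorem}

Both inequalities are equalities for the ellipsoids $\sum_j\pi|z_j|^2/a_j=1$.

\begin{remark}
Suppose that $\arg w$ increases along the flow. Then $Y\cap\{w\in\R_{\ge0}\}$ is a four-dimensional global section with boundary $B$. The integral of $(d\lambda)^2$ over it is $\vol(B)$, so $\vol(Y)/\vol(B)$ is the average return time. This is the normalized Calabi invariant of the return map, while $\A(\gamma)/\ell(\gamma)$ is the mean action of a periodic orbit. Thus \eqref{eqn:main} is the analogue of \cite[Thm.\ 1.2]{mean}, with the orbits in $B$ in the role of the boundary rotation number.
\end{remark}

\begin{theorem}
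\label{thm:product}
Let $Y$ be rotational and real-analytic, and suppose that $\mathcal P(Y)$ is finite. Then $\mathcal P(Y)$ consists of three orbits $\gamma_1,\gamma_2,\gamma_3$, and
\[
\vol(Y)=\A(\gamma_1)\A(\gamma_2)\A(\gamma_3).
\]
\end{theorem}

The count of orbits here follows easily from the three-dimensional theory. The new assertion is the volume formula.

\begin{remark}
Applying the Weyl law to the slices produces trajectories which close up only modulo rotation of $w$. The angle of rotation can be irrational and constant along a whole family of such trajectories, and then none of them is closed. (\c{C}ineli \cite{cineli} uses irrational angles in this way to hide positive entropy from the periodic orbits.) The work in this paper is to show that such families cannot hide volume.
\end{remark}

\begin{remark}
These results fall short of the general problem: we do not treat hypersurfaces without symmetry. We also do not know whether ``real-analytic'' can be replaced by ``smooth''. Analyticity is used only through Lemma~\ref{lem:analytic}.
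\end{remark}

\paragraph{Outline.} In \S\ref{sec:reduction} we pass from $Y$ to a family of contact forms on $S^3$, and deduce both theorems from a statement about the ECH spectra of these forms (Proposition~\ref{prop:reduced}). In \S\ref{sec:input} we deduce that statement from a general property of the ECH spectrum (Proposition~\ref{prop:input}). The chain complex is not needed until after this point, and is reviewed in \S\ref{sec:review}. In \S\ref{sec:local} we split it, in short action windows, into local pieces, and prove Proposition~\ref{prop:input}. The invariance of the local pieces, which this proof uses, is established in \S\ref{sec:invariance}.

Two ideas are taken from earlier work. Differentiating spectral invariants along a family, as in Lemma~\ref{lem:derivative}, comes from Marques, Neves and Song \cite{mns} and Irie \cite{equi}. The local complexes are modeled on local Floer homology, see \cite{gg}, and on the local ECH of a degenerate orbit used in \cite{two,hwz}.

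\section{Reduction to three dimensions}
\label{sec:reduction}

\subsection{Preliminary definitions}
\label{sec:prelim}

By a contact form on $S^3$ we always mean a positive function times the standard form. A {\em Reeb orbit\/} is closed, and may be multiply covered. An {\em orbit set\/} is a finite, possibly empty, collection of simple Reeb orbits with positive integer multiplicities. Its action $\A$ is the sum of the periods, counted with multiplicity. The set $\Spec(\lambda)$ of actions of orbit sets is closed and has measure zero \cite{dense}. We write $\N=\{0,1,\ldots\}$.

The {\em ECH spectrum\/} of a contact form $\lambda$ on $S^3$ is a sequence of positive numbers $c_k(\lambda)$, $k\ge1$. We will use the following properties.
\begin{description}
\item[(Monotonicity)] If $r>0$ is a constant then $c_k(r\lambda)=rc_k(\lambda)$. If $f\ge1$ is a function then $c_k(f\lambda)\ge c_k(\lambda)$. See \cite[\S4.3]{mean}.
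\item[(Weyl law)] $\lim_{k\to\infty}c_k(\lambda)^2/(2k)=\int_{S^3}\lambda\wedge d\lambda$. See \cite{vc}.
\item[(Strictness)] $c_k(\lambda)<c_{k+1}(\lambda)$ for all $k$, unless every Reeb trajectory is closed \cite{cgm}. In the latter case the trajectories have a common period \cite{wadsley}.
\end{description}

\subsection{From a hypersurface to a family of contact forms}

Let $Y$ be rotational and real-analytic, and let $F$ be the function, homogeneous of degree two, with $Y=F^{-1}(1)$. Near $Y$ we can write $F(z,w)=G(z,\mu)$ with $G$ smooth. The Reeb flow preserves $\mu$, and is given by
\begin{equation}
\label{eqn:flow}
\omega(\cdot,\dot z)=d_zG,\qquad \dot w=2\pi i\,(\partial_\mu G)\,w,
\end{equation}
where $\omega$ is the standard symplectic form on $\C^2$.

Where $\mu=M$ we have $d_zG=0$, and then $\partial_\mu G=1/M$ by homogeneity. So every such point is on a closed orbit with
\begin{equation}
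\label{eqn:top}
\A=M,\qquad\ell=1.
\end{equation}

For $m<M$, the points about which $Y_m$ is star-shaped form an open convex set, so we can choose one depending smoothly on $m$. Restrict the Liouville form centered at this point to $Y_m$, and project radially. This gives a smooth family of contact forms $\lambda_m$ on $S^3$, for $0\le m<M$. Let $V(m)$ be the contact volume of $\lambda_m$, which is twice the Euclidean volume enclosed by $Y_m$. Since $\vol(Y)$ is six times the Euclidean volume of $X$,
\begin{equation}
\label{eqn:volume}
\vol(B)=V(0),\qquad\vol(Y)=3\int_0^MV(m)\,dm.
\end{equation}
We abbreviate $c_k(m)=c_k(\lambda_m)$. By Monotonicity this is a locally Lipschitz function of $m$.

A {\em relative orbit\/} is a pair $(y,T)\in Y\times(0,\infty)$ with $\mu(y)<M$, such that the trajectory $(z(t),w(t))$ starting at $y$ satisfies $z(T)=z(0)$. Define its {\em level}, {\em phase\/} and {\em ratio\/} by
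\[
m=\mu(y),\qquad\nu=\int_0^T\partial_\mu G\,dt,\qquad\rho=\nu/T.
\]
After reparametrization, the loop $z(t)$ is a Reeb orbit of $\lambda_m$, with action
\begin{equation}
\label{eqn:action}
A=T-m\nu=(1-\rho m)T>0.
\end{equation}
Every Reeb orbit of $\lambda_m$ arises this way, and determines $T$, $\nu$ and $\rho$. Its covers all have the same ratio. We extend $\nu$ additively to orbit sets.

By \eqref{eqn:flow} we have $w(T)=e^{2\pi i\nu}w(0)$. So if $\nu$ is rational, or if $m=0$, then $y$ lies on a closed orbit $\gamma\in\mathcal P(Y)$, and $\ell(\gamma)/\A(\gamma)=\rho$.

For a $C^1$ family of relative orbits with parameter $u$, differentiating $G(z,m)=1$ gives
\[
\frac{dA}{du}=\int_0^T\omega(\partial_uz,\dot z)\,dt=\int_0^Td_zG(\partial_uz)\,dt=-\nu\frac{dm}{du}.
\]
With \eqref{eqn:action}, this shows that along any such family,
\begin{equation}
\label{eqn:variation}
dA=-\nu\,dm,\qquad dT=m\,d\nu.
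\end{equation}

For $m_1<M$ and $T_1>0$, let $\Orb(m_1,T_1)$ be the set of relative orbits with $m\le m_1$ and $T\le T_1$.

\begin{lemma}
\label{lem:analytic}
The set $\Orb(m_1,T_1)$ is compact and is a finite union of submanifolds. It has finitely many connected components. Any two points of a component are joined by a continuous path in it which is $C^1$ except at finitely many times.
\end{lemma}

\begin{proof}
The vector $\dot z$ does not vanish where $\mu\le m_1$, so $T$ has a positive lower bound on this set. Since the flow is analytic, the set is compact and semianalytic. By \L ojasiewicz \cite{loj} it has a finite triangulation which is an analytic embedding on each open simplex. All of the assertions follow.
\end{proof}

\begin{lemma}
\label{lem:derivative}
For almost every $m$, each orbit set $\alpha$ of $\lambda_m$ with $\A(\alpha)=c_k(m)$ satisfies $c_k'(m)=-\nu(\alpha)$.
\end{lemma}

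\begin{proof}
By Lemma~\ref{lem:analytic}, the set of all relative orbits is a countable union of submanifolds. By Sard's theorem we may discard the critical values of the function $m$ on each of them. Near a regular point, \eqref{eqn:variation} shows that $A=h(m)$ for a smooth function $h$ on an interval, with $h'=-\nu$. Countably many such functions $h$ account for all regular points. Hence there is a countable family of smooth functions $H$ on intervals, namely the finite sums of the functions $h$, with the following property. For each remaining $m$ and each orbit set $\alpha$ of $\lambda_m$, some $H$ has $H(m)=\A(\alpha)$ and $H'(m)=-\nu(\alpha)$. Since $c_k$ is locally Lipschitz, $c_k'=H'$ almost everywhere on the set where $c_k=H$.
\end{proof}

Call a real number $\rho_0$ {\em flat\/} if, for all $m_1$ and $T_1$, the phase $\nu$ is constant on each component of $\Orb(m_1,T_1)$ that contains an orbit of ratio $\rho_0$. By \eqref{eqn:variation} and Lemma~\ref{lem:analytic}, $T$ and $\rho$ are then constant on such a component too. Let $\mathcal R$ denote the closure of $\{\ell(\gamma)/\A(\gamma)\mid\gamma\in\mathcal P(Y)\}$.

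\begin{lemma}
\label{lem:flat}
(a) Every number outside $\mathcal R$ is flat.

(b) If $\mathcal P(Y)$ is finite, then no closed orbit has $0<\mu<M$, and every real number is flat.
\end{lemma}

\begin{proof}
(a) Suppose that $\rho_0$ is not flat. Then there is a path $x(u)$ as in Lemma~\ref{lem:analytic}, starting at an orbit of ratio $\rho_0$, along which $\nu$ is not constant. Let $[0,u_0]$ be the largest initial interval on which $\nu$ is constant. By \eqref{eqn:variation}, $T$ is constant there, so $x(u_0)$ has ratio $\rho_0$. By the intermediate value theorem, $\nu(x(u))$ is rational for values of $u$ arbitrarily close to $u_0$. Hence $\rho_0\in\mathcal R$.

(b) Along an orbit with $0<\mu<M$, the Reeb field and the generator of the rotation are linearly independent. If such an orbit were closed, rotating it would give infinitely many closed orbits. So rational phases occur only at $m=0$. At that level there are only finitely many phases with $T\le T_1$. Thus $\nu$ takes only finitely many rational values on $\Orb(m_1,T_1)$, and must be constant on each component.
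\end{proof}

\subsection{Proof of the main theorems using the ECH spectrum}

We now reduce both theorems to the following statement. It says that an orbit with a flat ratio contributes to the ECH spectrum only what closed orbits in $B$ already account for.

\begin{proposition}
\label{prop:reduced}
Let $\F$ be a set of flat numbers. For every $m\in[0,M)$ and every $k$, we can write
\begin{equation}
\label{eqn:reduced}
c_k(m)=\A(\alpha)+\sum_{i=1}^r(1-\rho_im)\A(\beta_i).
\end{equation}
Here $\alpha$ is an orbit set of $\lambda_m$ none of whose orbits has ratio in $\F$, each $\rho_i$ is in $\F$, and $\beta_i$ is an orbit set in $B$ all of whose orbits have ratio $\rho_i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Proposition~\ref{prop:reduced}).]
Let $r_-$ and $r_+$ be the infimum and supremum in \eqref{eqn:main}. They are finite because $\partial_\mu G$ is bounded on $Y$, and $r_-\le1/M\le r_+$ by \eqref{eqn:top}.

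By Lemma~\ref{lem:flat}(a) we may take $\F=\R\setminus\mathcal R$. Orbits in $B$ are closed, so their ratios are in $\mathcal R$, and the $\beta_i$ are empty. Thus $c_k(m)$ is always the action of an orbit set with all ratios in $[r_-,r_+]$. By \eqref{eqn:action}, each orbit satisfies $\nu/A=\rho/(1-\rho m)$, and this is an increasing function of $\rho$ where $\rho m<1$. So for almost every $m<1/r_+$, Lemma~\ref{lem:derivative} gives
\[
c_k'(m)\ge-\frac{r_+}{1-r_+m}\,c_k(m).
\]
Integrating, $c_k(m)\ge(1-r_+m)c_k(0)$. The Weyl law then gives $V(m)\ge(1-r_+m)^2V(0)$. By \eqref{eqn:volume},
\[
\vol(Y)\ge3V(0)\int_0^{1/r_+}(1-r_+m)^2dm=\frac{\vol(B)}{r_+}.
\]
This is the right hand inequality in \eqref{eqn:main}.

The left hand inequality is trivial if $r_-\le0$. If $r_->0$, then the same argument gives $V(m)\le(1-r_-m)^2V(0)$ for $m<M\le1/r_-$. Therefore $\vol(Y)\le\vol(B)/r_-$.
\end{proof}

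\begin{proof}[Proof of Theorem~\ref{thm:product} (assuming Proposition~\ref{prop:reduced}).]
There are three steps.

{\em Step 1.\/} We list the closed orbits. A Reeb flow on $S^3$ has two or infinitely many simple orbits \cite{hwz}. If it has two, then they are nondegenerate and the volume is the product of their periods \cite{two}. So $B$ contains exactly two simple orbits $\gamma_1,\gamma_2$, and their periods satisfy $a_1a_2=V(0)$. Let $\rho_1,\rho_2$ be their ratios.

By Lemma~\ref{lem:flat}(b), the remaining closed orbits have $\mu=M$. As $m\to M$, the solid slices of $X$ converge in the Hausdorff metric to the slice at $M$, because $X$ is compact and star-shaped. So the slice at $M$ is connected. Each of its points gives a closed orbit, so it is a single point. Thus there is exactly one more orbit $\gamma_3$, its period is $M$ by \eqref{eqn:top}, and $V(m)\to0$ as $m\to M$.

{\em Step 2.\/} We show that $\rho_1=\rho_2$. By Lemma~\ref{lem:flat}(b) we can apply Proposition~\ref{prop:reduced} with $\F=\R$, and we obtain
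\begin{equation}
\label{eqn:lattice}
c_k(m)\in\N\,a_1(1-\rho_1m)+\N\,a_2(1-\rho_2m).
\end{equation}
Since $\gamma_1$ and $\gamma_2$ are nondegenerate in $B$, they continue to Reeb orbits of $\lambda_m$ for small $m$. By flatness these still have ratios $\rho_1$ and $\rho_2$.

If $\rho_1\ne\rho_2$, we can choose a small $m$ for which the two generators in \eqref{eqn:lattice} are commensurable. The numbers $c_k(m)$ then lie in a discrete subgroup of $\R$. They grow like $\sqrt k$, so they are not strictly increasing. By Strictness, all trajectories of $\lambda_m$ are closed with a common period. They therefore come from a single component of some $\Orb(m,T_1)$, and all have the same ratio. This is a contradiction.

{\em Step 3.\/} Write $\rho=\rho_1=\rho_2$. Since $c_k(m)>0$, equation \eqref{eqn:lattice} gives $1-\rho m>0$ on $[0,M)$. The continuous function $c_k(m)/(1-\rho m)$ takes values in a countable set, so it is constant. By the Weyl law, $V(m)=(1-\rho m)^2V(0)$. Step 1 now forces $\rho=1/M$, and \eqref{eqn:volume} gives $\vol(Y)=MV(0)=a_1a_2M$.
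\end{proof}

\section{Input from embedded contact homology}
\label{sec:input}

The statement that we need from ECH involves neither symmetry nor analyticity. If $\lambda$ is a contact form on $S^3$ and $L>0$, let $P^L(\lambda)\subset S^3$ be the union of the Reeb orbits of action at most $L$. This set is compact.

Define a {\em cluster deformation\/} (for the bound $L$) to be a smooth family of contact forms $\{\eta_s\}_{s\in[0,1]}$, together with a subset
\[
K\subset\{(s,y)\mid y\in P^L(\eta_s)\},
\]
such that:
\begin{itemize}
\item $K$ is open and closed in the set on the right.
\item There is a finite set, independent of $s$, containing the action of each Reeb orbit of $\eta_s$ that lies in $K_s=\{y\mid(s,y)\in K\}$ and has action at most $L$.
\end{itemize}
The orbits in $K_s$ may be degenerate and need not be isolated. They may appear, disappear or bifurcate as $s$ varies.

\begin{proposition}
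\label{prop:input}
Let $\lambda$ be a contact form on $S^3$, and let $L>c_k(\lambda)$. For $i=1,\ldots,r$, let $(\{\eta^i_s\},K^i)$ be a cluster deformation with $\eta^i_1=\lambda$. Suppose that the sets $K^i_1$ are disjoint. Then
\begin{equation}
\label{eqn:input}
c_k(\lambda)=\A(\alpha)+\sum_{i=1}^r\A(\beta_i),
\end{equation}
where $\alpha$ is an orbit set of $\lambda$ disjoint from all of the $K^i_1$, and $\beta_i$ is an orbit set of $\eta^i_0$ contained in $K^i_0$.
\end{proposition}

This will be proved in \S\ref{sec:local}.

\begin{proof}[Proof of Proposition~\ref{prop:reduced} (assuming Proposition~\ref{prop:input}).]
Fix $m$ and $L>c_k(m)$. For relative orbits of level at most $m$, the quotient $T/A$ is bounded above and below by positive constants, by compactness. So Lemma~\ref{lem:analytic} and flatness show that only finitely many numbers $\rho_1,\ldots,\rho_r\in\F$ occur as ratios of Reeb orbits of $\lambda_m$ of action at most $L$. By \eqref{eqn:action} we have $1-\rho_im>0$. Define
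\[
\eta^i_s=\frac{1-\rho_im}{1-\rho_ism}\,\lambda_{sm},\qquad s\in[0,1].
\]
Let $K^i$ be the union of the Reeb orbits in this family with action at most $L$ and ratio $\rho_i$.

All Reeb orbits in this family with action at most $L$ come from one set $\Orb(m,T_1)$. Since $\rho_i$ is flat, the orbits of ratio $\rho_i$ make up a union of components of this set, on each of which $T$ is constant. It follows that $K^i$ and its complement are both compact. By \eqref{eqn:action}, the $\eta_s^i$-action of an orbit of ratio $\rho_i$ is $(1-\rho_im)T$, which takes only finitely many values. So we have cluster deformations, and the sets $K^i_1$ are disjoint. Since $\eta^i_0=(1-\rho_im)\lambda_0$, equation \eqref{eqn:input} becomes \eqref{eqn:reduced}.
\end{proof}

\section{Review of embedded contact homology}
\label{sec:review}

We recall what we need about ECH on $S^3$, with $\Z/2$ coefficients. For details see \cite{bn} and \cite[\S\S4,6]{mean}.

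\subsection{The chain complex}

Let $\xi$ be the standard contact structure. A pair $(\lambda,j)$, consisting of a contact form and a positively oriented complex structure on $\xi$, determines an $\R$-invariant almost complex structure on $\R\times S^3$. It extends $j$ and sends the unit vector of the $\R$ factor to the Reeb field.

Suppose that $\lambda$ is nondegenerate. A {\em holomorphic current\/} from $\alpha$ to $\beta$ is a finite sum of irreducible holomorphic curves, with positive integer multiplicities, which is asymptotic to the orbit set $\alpha$ at $+\infty$ and to $\beta$ at $-\infty$. Each component has a positive end. The form $d\lambda$ is pointwise nonnegative on the current, and its integral is $\A(\alpha)-\A(\beta)$, which we call the {\em energy}.

Each orbit set has a grading $I(\alpha)\in\Z$. It is given by a formula \cite[Eq.\ (4.1)]{mean} in the multiplicities, linking numbers, self-linking numbers and rotation numbers of its orbits. For disjoint orbit sets the formula gives
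\begin{equation}
\label{eqn:grading}
I(\alpha\alpha')=I(\alpha)+I(\alpha')+2\operatorname{lk}(\alpha,\alpha').
\end{equation}
Suppose also that $j$ is generic. If there is a current from $\alpha$ to $\beta$, then $I(\alpha)\ge I(\beta)$, with equality only for a sum of trivial cylinders $\R\times\gamma$ \cite[Prop.\ 3.7]{bn}.

The complex $ECC(\lambda,j)$ is generated by the orbit sets in which hyperbolic orbits have multiplicity one. If $I(\alpha)-I(\beta)=1$, then $\langle\partial\alpha,\beta\rangle$ counts currents from $\alpha$ to $\beta$ modulo translation. Otherwise it is zero.

We say that a statement holds for {\em generic pairs\/} in an open set if it holds there for a residual set of forms $\lambda$ and, for each of these, a residual set of $j$. Finitely many such statements hold simultaneously for a dense set of pairs.

\subsection{The action filtration}

The generators of action less than $b$ span a subcomplex $ECC^b$, whose homology $ECH^b(\lambda)$ is independent of $j$. The total homology is $\Z/2$ in each grading $2k\ge0$. The number $c_k(\lambda)$ is the infimum of those $b$ for which the class in grading $2k$ comes from $ECH^b(\lambda)$. It extends to degenerate forms by continuity.

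For $a<b$, write $W^{a,b}(\lambda,j)=ECC^b/ECC^a$. This complex is acyclic exactly when $ECH^a(\lambda)\to ECH^b(\lambda)$ is an isomorphism. In particular,
\begin{equation}
\label{eqn:window}
W^{a,b}(\lambda,j)\text{ acyclic}\quad\Longrightarrow\quad c_k(\lambda)\notin(a,b).
\end{equation}

Suppose that $\lambda',\lambda''$ are nondegenerate and $e^{-\delta}\lambda'<\lambda''<e^\delta\lambda'$. The cobordism maps of Hutchings and Taubes \cite[Thm.\ 1.9]{cc2}, combined with scaling, give maps
\[
ECH^t(\lambda')\to ECH^{e^\delta t}(\lambda''),\qquad ECH^t(\lambda'')\to ECH^{e^\delta t}(\lambda').
\]
They commute with the maps induced by inclusion, and their compositions in either order are induced by inclusion.

\begin{lemma}
\label{lem:stable}
Let $\lambda$ be any contact form, and let $0<a<b$ with $a,b\notin\Spec(\lambda)$. Then whether $W^{a,b}(\lambda',j)$ is acyclic is the same for all nondegenerate $\lambda'$ sufficiently $C^\infty$-close to $\lambda$.
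\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $[a,e^{3\delta}a]$ and $[b,e^{3\delta}b]$ miss $\Spec(\lambda)$. These intervals also miss the spectra of nearby forms, so the inclusion maps across them are isomorphisms. For two nearby forms, the above maps are therefore isomorphisms at $t=a$ and at $t=b$. They identify the two maps $ECH^a\to ECH^b$.
\end{proof}

\section{Local complexes}
\label{sec:local}

Fix a complex structure $j_0$ on $\xi$. We will repeatedly use the following consequence of the Arzel\`a--Ascoli theorem. If $\lambda_n\to\lambda$ in $C^\infty$, then any sequence of orbit sets of the $\lambda_n$ with action at most $L$ has a subsequence converging, with its action, to an orbit set of $\lambda$.

\begin{lemma}
\label{lem:energy}
Let $\lambda$ be a contact form, and let $U$ be an open set containing $P^L(\lambda)$. There is $\hbar>0$ such that the following holds for all $(\lambda',j)$ near $(\lambda,j_0)$ with $\lambda'$ nondegenerate. Every holomorphic current with energy at most $\hbar$, whose positive asymptotic orbit set has action at most $L$, lies in $\R\times U$.
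\end{lemma}

\begin{proof}
This is the usual compactness argument, as in \cite{cgm}. If the lemma fails, there are pairs $(\lambda_n,j_n)\to(\lambda,j_0)$ and currents $C_n$, with energy tending to zero, which after translation pass through points $(0,y_n)$ with $y_n\to y\notin U$. Let $\sigma$ denote the $\R$ coordinate. By Stokes' theorem, the integral of $d\sigma\wedge\lambda_n$ over the part of $C_n$ with $|\sigma|<1$ is at most $2L$. So these parts have bounded area.

By Gromov compactness for currents \cite[Prop.\ 3.3]{taubes}, a subsequence converges on $(-1,1)\times S^3$, as currents and as point sets, to a holomorphic current $C$ through $(0,y)$. Since $d\lambda$ vanishes on $C$, it is a sum of cylinders over Reeb orbits of $\lambda$. The bound on $\int d\sigma\wedge\lambda$ shows that their total action is at most $L$. Thus $y\in P^L(\lambda)$, a contradiction.
\end{proof}

Let $(\{\eta_s\},K)$ be a cluster deformation. Let $\Sigma\subset[0,L]$ be the finite set of all actions, up to $L$, of orbit sets in the various $K_s$. Fix $s$, and choose neighborhoods $U_1$ of $K_s$ and $U_0$ of $P^L(\eta_s)\setminus K_s$ with disjoint closures. If $\lambda'$ is near $\eta_s$, then each of its orbit sets in $U_1$ with action at most $L$ has action very close to a unique element of $\Sigma$. We call that element its {\em nominal action}.

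For $\tau\in\Sigma$ with $\tau<L$, and a generic pair $(\lambda',j)$ near $(\eta_s,j_0)$, define the {\em local complex\/}
\[
C_\tau(K_s;\lambda',j).
\]
It is spanned by the ECH generators in $U_1$ with nominal action $\tau$, and its differential has coefficients $\langle\partial\alpha,\beta\rangle$. For $\tau=0$ it is $\Z/2$, generated by the empty set. For $\tau>0$ it is a direct summand of $W^{a,b}(\lambda',j)$ for a short interval $(a,b)$ around $\tau$, and hence a complex. Indeed, by Lemma~\ref{lem:energy} each component of a current of small energy stays over $U_0$ or over $U_1$. It has both positive and negative ends, because its energy is less than the action of any orbit.

\begin{proposition}
\label{prop:invariance}
Suppose that $\tau\in\Sigma$, with $\tau<L$, is not the action of an orbit set in $K_0$. Then $C_\tau(K_1;\lambda',j)$ is acyclic for generic pairs near $(\eta_1,j_0)$.
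\end{proposition}

We prove this in \S\ref{sec:invariance}.

\begin{proof}[Proof of Proposition~\ref{prop:input} (assuming Proposition~\ref{prop:invariance}).]
Let $Q=P^L(\lambda)\setminus\bigcup_iK^i_1$. Choose neighborhoods $U_0$ of $Q$ and $U_i$ of $K^i_1$ with disjoint closures. Let $\hbar$ be given by Lemma~\ref{lem:energy} for their union, and let $\Sigma_i$ be the set of nominal actions for $K^i$.

Let $S$ be the set of numbers in $[0,L]$ that have the form of the right hand side of \eqref{eqn:input}. This set is closed. Suppose that $c_k(\lambda)\notin S$. We can then choose $0<a<c_k(\lambda)<b<L$ such that:
\begin{itemize}
\item $[a,b]\cap S=\emptyset$, and $a,b\notin\Spec(\lambda)$.
\item $b-a<\hbar$, and distinct elements of each $\Sigma_i$ differ by more than $2(b-a)$.
\end{itemize}
Let $(\lambda',j)$ be a generic pair sufficiently close to $(\lambda,j_0)$, and write $W=W^{a,b}(\lambda',j)$.

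{\em Step 1.\/} We claim that there is an isomorphism of complexes
\begin{equation}
\label{eqn:split}
W\simeq\bigoplus_{\tau=(\tau_1,\ldots,\tau_r)}D_\tau\otimes C_{\tau_1}(K^1_1;\lambda',j)\otimes\cdots\otimes C_{\tau_r}(K^r_1;\lambda',j).
\end{equation}
Here the sum is over $\tau_i\in\Sigma_i$ with $|\tau|=\sum_i\tau_i<b$. The factor $D_\tau$ is spanned by the generators in $U_0$ with action in $(a-|\tau|,b-|\tau|)$, and its differential has coefficients $\langle\partial\alpha,\beta\rangle$.

A generator of $W$ is a product $\alpha=\alpha_0\alpha_1\cdots\alpha_r$ of generators $\alpha_i$ in $U_i$. For $i\ge1$ let $\tau_i$ be the nominal action of $\alpha_i$. The numbers $\A(\alpha)$ and $\A(\alpha_0)+|\tau|$ are both very close to one element of $\Spec(\lambda)$. Since $a,b\notin\Spec(\lambda)$, one of them lies in $(a,b)$ if and only if the other does. This proves \eqref{eqn:split} for vector spaces.

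Now let $C$ be a current between generators $\alpha$ and $\beta$ of $W$. By Lemma~\ref{lem:energy} it is a sum of currents $C_i\subset\R\times U_i$ from $\alpha_i$ to $\beta_i$. Each has energy less than $b-a$, so the nominal actions of $\alpha_i$ and $\beta_i$ agree for $i\ge1$. Moreover $\alpha_i$ and $\beta_i$ are homologous in $U_i$, so $\operatorname{lk}(\alpha_i,\alpha_{i'})=\operatorname{lk}(\beta_i,\beta_{i'})$ for $i\ne i'$. By \eqref{eqn:grading},
\[
I(\alpha)-I(\beta)=\sum_{i=0}^r\big(I(\alpha_i)-I(\beta_i)\big).
\]
Each term is nonnegative, and vanishes only when $C_i$ is a sum of trivial cylinders. So $C$ is counted by $\partial$ exactly when one $C_i$ is counted by the differential of its factor and the others are trivial.

Conversely, a current counted in one factor has energy less than $\hbar$, so it lies over the corresponding $U_i$. By the same calculation, adding trivial cylinders over generators of the other factors gives a current counted in $W$. Thus the differential obeys the Leibniz rule, which proves \eqref{eqn:split}.

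{\em Step 2.\/} We show that each summand in \eqref{eqn:split} is acyclic. If some $\tau_i$ is not the action of an orbit set in $K^i_0$, this follows from Proposition~\ref{prop:invariance} and the K\"unneth formula. Otherwise, since $[a,b]\cap S=\emptyset$, no orbit set of $\lambda$ in $Q$ has action in $[a-|\tau|,b-|\tau|]$. Then $D_\tau=0$ when $\lambda'$ is close to $\lambda$.

So $W$ is acyclic, and \eqref{eqn:window} gives $c_k(\lambda')\notin(a,b)$. But $c_k(\lambda')\to c_k(\lambda)$ as $\lambda'\to\lambda$, which is a contradiction.
\end{proof}

\section{Invariance of the local complexes}
\label{sec:invariance}

It remains to prove Proposition~\ref{prop:invariance}. We avoid constructing local cobordism maps as follows. Rescaling the contact form near the cluster moves the local complex into an action window that contains nothing else. There Lemma~\ref{lem:stable} applies.

\begin{proof}[Proof of Proposition~\ref{prop:invariance}.]
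The hypothesis implies that $\tau>0$. Fix $s\in[0,1]$, and let $U_0,U_1$ be as in the definition of the local complex.

{\em Step 1.\/} We isolate the action $\tau$. Choose a smooth function $\chi:S^3\to[0,1]$ equal to $1$ on $U_1$ and to $0$ on $U_0$. For $\epsilon>0$, let $\widehat\eta=e^{\epsilon\chi}\eta_s$. If $\epsilon$ is small, then $e^\epsilon\tau<L$ and $P^L(\widehat\eta)\subset U_0\cup U_1$. On each $U_i$ the form $\widehat\eta$ is a constant multiple of $\eta_s$. So an orbit set of $\widehat\eta$ with action at most $L$ has action
\[
g+e^\epsilon\tau',
\]
where $g\in\Spec(\eta_s)$ is the action of its part in $U_0$, and $\tau'\in\Sigma$.

Since $\Spec(\eta_s)$ has measure zero, we can choose $\epsilon$ so that
\[
e^\epsilon(\tau-\tau')\notin\Spec(\eta_s)\qquad\text{for all }\tau'\in\Sigma\setminus\{\tau\}.
\]
The set $\Spec(\eta_s)$ is closed and has $0$ as an isolated point. Hence there are $0<a<e^\epsilon\tau<b<L$ such that every orbit set of $\widehat\eta$ with action in $[a,b]$ has $g=0$ and $\tau'=\tau$. In particular $a,b\notin\Spec(\widehat\eta)$.

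{\em Step 2.\/} We claim that for generic pairs $(\lambda',j)$ in a neighborhood $\mathcal N_s$ of $(\eta_s,j_0)$,
\begin{equation}
\label{eqn:isolate}
C_\tau(K_s;\lambda',j)\simeq W^{a,b}(e^{\epsilon\chi}\lambda',j).
\end{equation}
For generic pairs both sides are defined. By Step 1 they have the same generators when $\mathcal N_s$ is small. These have the same gradings, since the two forms differ by a constant factor on $U_1$.

On either side, the energy of a current between two generators tends to zero as $\mathcal N_s$ shrinks. By Lemma~\ref{lem:energy}, applied to $\eta_s$ and to $\widehat\eta$, all such currents lie in $\R\times U_1$. On $\R\times U_1$, multiplying the $\R$ coordinate by $e^\epsilon$ identifies the two almost complex structures. So the differentials agree, and \eqref{eqn:isolate} holds.

{\em Step 3.\/} By \eqref{eqn:isolate} and Lemma~\ref{lem:stable}, after shrinking $\mathcal N_s$ there are two possibilities. Either $C_\tau(K_s;\lambda',j)$ is acyclic for generic pairs in $\mathcal N_s$, or it has nonzero homology for generic pairs in $\mathcal N_s$.

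Since $K$ and its complement are compact, for $s'$ close to $s$ we have $K_{s'}\subset U_1$ and $P^L(\eta_{s'})\setminus K_{s'}\subset U_0$. We also have $(\eta_{s'},j_0)\in\mathcal N_s$. For pairs sufficiently close to $(\eta_{s'},j_0)$, the local complexes defined using $s$ and $s'$ therefore have the same generators and the same differential. So the same possibility holds at $s$ and at $s'$, and hence at every point of $[0,1]$.

At $s=0$ there is no orbit set in $K_0$ of action $\tau$, so the local complex is zero for nearby pairs. It is therefore acyclic at $s=1$.
\end{proof}

\end{document}
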